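\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\tdis}{t_{\mathrm{dis}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1: #2.}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\avg}{\langle}{\rangle}

\begin{document}
\title[The mixing time of cellular flows]{A short proof of the mixing time bound for cellular flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
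\subjclass[2020]{Primary 35B40; Secondary 76R05, 60J60}
\keywords{Enhanced dissipation, mixing time, cellular flow}

\begin{abstract}
We consider a passive scalar with diffusivity $\ka$, stirred by a cellular flow with cell size $\ep$ and amplitude $A/\ep$.
Iyer and Zhou bounded its mixing time using a coupling and estimates on boundary layer crossings.
We give a short, self-contained proof that the mixing time is at most $C(\ep^2/\ka + 1/\sqrt{\ka A})$ whenever $A \geq \ka$.
This contains all three cases of their theorem and removes its logarithmic factor.
The proof combines the reflection principle with an energy estimate for the mean hitting time of a line.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

A dye in a stirred fluid usually becomes uniform much sooner than it would in a fluid at rest.
The flow creates steep gradients, and diffusion acts quickly on them.
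This effect is called \emph{enhanced dissipation}.
Its relation to the mixing properties of the flow is studied in~\cite{CKRZ08,FI19,CZDE20}, and it can be used to quench reactions and prevent blow up~\cite{FKR06,IXZ21}.

Cellular flows, which are periodic arrays of counter-rotating vortices, are among the simplest flows that show this effect.
Much is known about their effective diffusivity~\cite{Chi79,FP94,Kor04} and their exit times~\cite{IKNR14,HKP16}.
Iyer, Xu and Zlato\v{s}~\cite{IXZ21} proved that fast cellular flows with small cells have arbitrarily small dissipation times, and a qualitative spectral explanation was recently given in~\cite{FLLX26}.
Iyer and Zhou~\cite{IZ23} obtained explicit bounds on both the dissipation time and the mixing time.
They couple two diffusions in several stages, and control the coupling time with boundary layer crossing estimates taken from~\cite{IN16} and~\cite{Kor04}.
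We know of no other proof of their theorem.

The aim of this note is to prove that theorem, in a slightly stronger form, by an elementary argument.
One proof covers all parameter regimes.
It needs no coupling construction, crossing estimate or homogenization result, and the boundary layer enters only through one explicit test function.

\section{Main Result}\label{s:main}

Let $\T^2 = \R^2/\Z^2$, let $u$ be a smooth, time independent, divergence free vector field, and consider
\begin{equation}\label{e:phi}
  \partial_t \phi - u \cdot \nabla \phi - \frac{\ka}{2} \Delta \phi = 0
  \qquad \text{in } (0,\infty) \times \T^2\,.
\end{equation}
We write $\phi_t = \phi(t, \cdot)$ and denote the fundamental solution by $\rho$, so that $\phi_t(x) = \int \rho_t(x,y) \phi_0(y) \, dy$.
The \emph{dissipation time} and the \emph{mixing time} are
\begin{align*}
  \tdis &= \inf\Big\{ t \geq 0 \Bigm| \norm{\phi_t}_{L^2} \leq \frac12 \norm{\phi_0}_{L^2} \text{ for all mean zero } \phi_0 \in L^2 \Big\}\,,
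  \\
  \tmix &= \inf\Big\{ t > 0 \Bigm| \sup_{x \in \T^2} \int_{\T^2} \abs{\rho_t(x,y) - 1} \, dy < \frac12 \Big\}\,.
\end{align*}

Let $1/\ep \in \N$ and $\nabla^\perp = (-\partial_2, \partial_1)$.
The cellular flow we study is
\begin{equation}\label{e:v}
  v = \nabla^\perp (\xi H)\,,
  \qquad
  H(x) = \sin\Big( \frac{2\pi x_1}{\ep} \Big) \sin\Big( \frac{2\pi x_2}{\ep} \Big)\,.
\end{equation}
Here the cutoff $\xi$ is smooth, is $\ep$-periodic and even in each variable, and equals $1$ on $\{\abs{H} \leq 1/4\}$.

\begin{theorem}\label{t:main}
  There is an absolute constant $C$ such that if $A \geq \ka > 0$ and $u = Av$, then
  \begin{equation}\label{e:main}
    \tdis \leq 3 \tmix \leq C \Big( \frac{\ep^2}{\ka} + \frac{1}{\sqrt{\ka A}} \Big)\,.
  \end{equation}
\end{theorem}

To compare this with~\cite{IZ23}, set $\delta = \sqrt{\ka/A}$.
The main theorem there assumes $\ep^2/\ka \ll 1$ and $A \gg \ka/\ep^2$, and states that
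\begin{equation}\label{e:IZ}
  \tdis \leq 3\tmix \leq
  \begin{dcases}
    \frac{C\ep^2}{\ka} & A \geq \frac{\ka \abs{\ln \delta}^2}{\ep^4}\,,\\
    C\Big( \frac{\ep^2}{\ka} + \frac{\abs{\ln\delta}^2}{\ep^2 A} \Big) & \frac{\ka}{\ep^4} \leq A \leq \frac{\ka\abs{\ln\delta}^2}{\ep^4}\,,\\
    \frac{C}{\sqrt{\ka A}} & \frac{\ka}{\ep^2} \ll A \leq \frac{\ka}{\ep^4}\,.
  \end{dcases}
\end{equation}
The inequality $1/\sqrt{\ka A} \leq \ep^2/\ka$ holds exactly when $A \geq \ka/\ep^4$.
Thus~\eqref{e:main} implies each case of~\eqref{e:IZ}, and shows that the logarithmic term in the second case can be dropped.

\begin{remark}
  Our conventions on $\ep$ and $\xi$ are those of~\cite{IZ23}.
  The condition $1/\ep \in \N$ is imposed in Section~3 of that paper.
  The periodicity and evenness of $\xi$ are equivalent to the periodicity and reflection symmetries of $v$, which are treated as part of the definition in~\cite[Section~6.3]{IZ23} and on which the coupling rests.
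  That paper also requires $\xi = 0$ on $\{\abs{H} \geq 1/2\}$.
  We allow this but never use it, so Theorem~\ref{t:main} also covers the standard cellular flow, for which $\xi \equiv 1$.
\end{remark}

\subsection{The idea of the proof}

Reflection in a line of the cell grid maps solutions of~\eqref{e:phi} to solutions.
The difference between a solution and its mirror image vanishes on the line, and so is controlled by the expected time the underlying diffusion takes to hit the line.
This is the classical reflection principle.
It is the analytic form of the mirror coupling~\cite{LR86}, and the idea of using this symmetry here is due to Iyer and Zhou.

Our first observation is that one should average over all the mirrors.
This bounds the solution by a \emph{periodic} function, and Nash's smoothing estimate on one period square then shows that only the spatial mean of the hitting time matters.
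The mean of the hitting time equals the mean of its squared gradient, so an energy estimate suffices.

The energy estimate requires a bound on how much the hitting time changes across one cell, in terms of the energy in that cell.
Bounds of this kind, summed along chains of cells, were used for the exit time problem by Iyer, Komorowski, Novikov and Ryzhik~\cite{IKNR14}, following~\cite{KR01,FKR06}.
They compare values on stream lines and lose a logarithm at the cell corners, although no logarithm appears in the limit theorems of~\cite{HKP16}.
Our second observation is that if one compares averages over opposite edges, with a weight that vanishes at the corners, then two integrations by parts give the bound with no logarithm.
The test function we use is in the spirit of the boundary layer trial functions of Fannjiang and Papanicolaou~\cite{FP94}.

\subsection*{Plan of this paper}
Section~\ref{s:proof} reduces Theorem~\ref{t:main} to three lemmas.
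Two of them are known facts about general incompressible flows, and we include their short proofs in Section~\ref{s:general}.
The third is the hitting time estimate, which is proved in Section~\ref{s:hit}.

\section{Proof of the Mixing Time Bound (Theorem~\ref{t:main})}\label{s:proof}

Throughout, $C$ is an absolute constant that may change from line to line.
Put $N = 1/\ep$ and $\delta = \sqrt{\ka/A} \leq 1$.
We measure length in units of $\ep/(2\pi)$ and time in units of $\ep^2/(2\pi^2\ka)$.
Then~\eqref{e:phi} becomes $\partial_t \theta = L\theta$ on the torus $\Omega = (\R/2\pi N\Z)^2$, where
\begin{equation*}
  L = \Delta + \frac{2}{\delta^2} \nabla^\perp(\xi h) \cdot \nabla\,,
  \qquad
  h(x) = \sin x_1 \sin x_2\,,
\end{equation*}
and $\xi$ now denotes the rescaled cutoff.
Let $P_t = e^{tL}$, and let $X$ be the diffusion on $\Omega$ with generator $L$.
We write $\avg{f}$ for the mean of $f$ over $\Omega$, and call $f$ \emph{periodic} if it is $2\pi$-periodic in both variables.
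For periodic $f$, the number $\avg{f}$ is also the mean over one period square.

For $i \in \{1,2\}$ and $k \in \Z$, let $\ell_{i,k} = \{x \in \Omega \mid x_i = \pi k\}$, and let $R_{i,k}$ be the reflection that replaces $x_i$ by $2\pi k - x_i$.
This map fixes $\ell_{i,k}$ pointwise.
It reverses both the orientation and the sign of $\xi h$, and therefore
\begin{equation}\label{e:commute}
  L(f \circ R_{i,k}) = (Lf) \circ R_{i,k}\,.
\end{equation}

Let $\sigma_{i,k}$ be the first time $X$ hits $\ell_{i,k}$, and let $\tau_{i,k}(x) = \E^x \sigma_{i,k}$.
Cutting $\Omega$ along $\ell_{i,k}$ gives a cylinder.
On it, $\tau_{i,k}$ is smooth up to the boundary and is the unique solution of
\begin{equation}\label{e:tau}
  L \tau_{i,k} = -1 \quad\text{in } \Omega \setminus \ell_{i,k}\,,
  \qquad
  \tau_{i,k} = 0 \quad\text{on } \ell_{i,k}\,.
\end{equation}
By uniqueness, \eqref{e:commute} and the periodicity of the drift,
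\begin{equation}\label{e:tauSym}
  \begin{gathered}
    \tau_{i,k} \text{ is even and $2\pi$-periodic in } x_{3-i}\,,
    \\
    \tau_{i,k}(x - 2\pi e_i) = \tau_{i,k+2}(x)\,,
    \qquad
    \tau_{i,k+2N} = \tau_{i,k}\,.
  \end{gathered}
\end{equation}

We need the following three lemmas.

\begin{lemma}[Dissipation and mixing]\label{l:disMix}
  We have $\tdis \leq 3\tmix$.
\end{lemma}

\begin{lemma}[Smoothing of periodic functions]\label{l:nash}
  If $g$ is continuous and periodic, then $\norm{P_1 g}_{L^\infty} \leq C \avg{\abs{g}}$.
\end{lemma}

\begin{lemma}[Mean hitting time]\label{l:hit}
  For all $i$ and $k$ we have $\avg{\tau_{i,k}} \leq C(1 + \delta N^2)$.
\end{lemma}

We defer their proofs and first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
  By Lemma~\ref{l:disMix} it is enough to bound $\tmix$.
  Let $\theta_0$ be smooth, with $\abs{\theta_0} \leq 1$ and $\avg{\theta_0} = 0$, and let $\theta_t = P_t\theta_0$.
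  Fix $t > 0$.

  \step{1}{Reflection}
  By~\eqref{e:commute}, the function $w = \theta - \theta \circ R_{i,k}$ solves $\partial_t w = Lw$.
  It vanishes on $\ell_{i,k}$ and satisfies $\abs{w} \leq 2$.
  Stopping the martingale $s \mapsto w_{t-s}(X_s)$ at $\sigma_{i,k} \wedge t$, and using Markov's inequality, we get
  \begin{equation*}
    \abs{\theta_t(x) - \theta_t(R_{i,k} x)}
      \leq 2 \Prob^x(\sigma_{i,k} > t)
      \leq \frac{2\tau_{i,k}(x)}{t}\,.
  \end{equation*}
  Given $n \in \Z^2$, apply this to $R_{1,n_1}$ at the point $x$, and then to $R_{2,n_2}$ at the point $R_{1,n_1}x$.
  Since $\tau_{2,n_2} \circ R_{1,n_1} = \tau_{2,n_2}$ by~\eqref{e:tauSym}, we obtain
  \begin{equation}\label{e:reflect}
    \abs{\theta_t(x) - \theta_t(2\pi n - x)}
      \leq \frac{2}{t} \big( \tau_{1,n_1}(x) + \tau_{2,n_2}(x) \big)\,.
  \end{equation}

  \step{2}{Averaging over the mirrors}
  Define
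  \begin{equation*}
    \bar\theta_t(x) = \frac{1}{4N^2} \sum_{n \in \{1, \dots, 2N\}^2} \theta_t(2\pi n - x)\,,
    \qquad
    \bar\tau = \frac{1}{2N} \sum_{k=1}^{2N} (\tau_{1,k} + \tau_{2,k})\,.
  \end{equation*}
  Averaging~\eqref{e:reflect} over $n$ gives
  \begin{equation*}
    \abs{\theta_t} \leq g\,,
    \qquad\text{where}\qquad
    g = \abs{\bar\theta_t} + \frac{2\bar\tau}{t}\,.
  \end{equation*}
  The function $\bar\theta_t$ is periodic by construction, and $\bar\tau$ is periodic by~\eqref{e:tauSym}.
  Hence $g$ is periodic.
  By~\eqref{e:commute}, $\bar\theta$ is a mean zero solution of $\partial_t \bar\theta = L\bar\theta$.
  As the drift is divergence free, the Poincar\'e inequality on $(\R/2\pi\Z)^2$ gives
  \begin{equation*}
    \partial_t \avg{\bar\theta^2} = -2\avg{\abs{\nabla\bar\theta}^2} \leq -2\avg{\bar\theta^2}\,,
  \end{equation*}
  and so $\avg{\abs{\bar\theta_t}} \leq e^{-t} \leq 1/t$.
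  With Lemma~\ref{l:hit} this shows $\avg{g} \leq C(1 + \delta N^2)/t$.

  \step{3}{Smoothing}
  The maximum principle and Lemma~\ref{l:nash} now give
  \begin{equation*}
    \abs{\theta_{t+1}} \leq P_1 g \leq \frac{C_0 (1 + \delta N^2)}{t}\,,
  \end{equation*}
  for an absolute constant $C_0$.
  Choose $t = 8C_0(1 + \delta N^2)$.
  For any smooth $f$ with $\abs{f} \leq 1$ we may take $\theta_0 = (f - \avg{f})/2$, and conclude that $\abs{P_{t+1}f - \avg{f}} \leq 1/4$.
  Taking the supremum over $f$ shows that the mixing time in the new units is at most $t + 1$.
  In the original units this reads
  \begin{equation*}
    \tmix \leq \frac{C\ep^2}{\ka} (1 + \delta N^2)
      = C\Big( \frac{\ep^2}{\ka} + \frac{1}{\sqrt{\ka A}} \Big)\,.
    \qedhere
  \end{equation*}
\end{proof}

\section{Drift Independent Estimates (Proofs of Lemmas~\ref{l:disMix} and~\ref{l:nash})}\label{s:general}

Neither argument in this section is new.
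The first is from~\cite[Section~4]{IZ23}.
The second is due to Nash~\cite{Nas58}, and was used for incompressible drifts in~\cite{FKR06,CKRZ08}.

\begin{proof}[Proof of Lemma~\ref{l:disMix}]
  Let $K_t$ be the integral operator on $\T^2$ with kernel $\rho_t - 1$.
  Since $u$ is divergence free, the nonnegative kernel $\rho_t$ has integral $1$ in each variable.
  Hence $K_{3t} = K_t^3$ and $\norm{K_{3t}}_{L^1 \to L^1} \leq 2$.
  If $t$ belongs to the set defining $\tmix$, then $\norm{K_t}_{L^\infty \to L^\infty} < 1/2$, and the Schur test gives
  \begin{equation*}
    \norm{K_{3t}}_{L^2 \to L^2}^2
      \leq \norm{K_{3t}}_{L^1 \to L^1} \norm{K_{3t}}_{L^\infty \to L^\infty}
      \leq \frac14\,.
  \end{equation*}
  As $\phi_{3t} = K_{3t}\phi_0$ for mean zero $\phi_0$, this shows $\tdis \leq 3t$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:nash}]
  The semigroup $P_t$ preserves periodicity, so we work on $(\R/2\pi\Z)^2$.
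  If $f$ is smooth and has mean zero, then splitting its Fourier series at frequency $r > 0$ gives $\norm{f}_{L^2}^2 \leq Cr^2\norm{f}_{L^1}^2 + r^{-2}\norm{\nabla f}_{L^2}^2$.
  Optimizing in $r$ yields Nash's inequality $\norm{f}_{L^2}^2 \leq C\norm{f}_{L^1}\norm{\nabla f}_{L^2}$.
  Since $P_t$ preserves the mean and is a contraction in $L^1$, for such an $f \neq 0$ we have
  \begin{equation*}
    \partial_t \norm{P_t f}_{L^2}^2 = -2\norm{\nabla P_t f}_{L^2}^2
      \leq -\frac{\norm{P_t f}_{L^2}^4}{C\norm{f}_{L^1}^2}\,.
  \end{equation*}
  Thus $\norm{P_t f}_{L^2}^2 \leq C\norm{f}_{L^1}^2/t$.
  Because $P_t$ fixes constants, it follows that $\norm{P_{1/2}}_{L^1 \to L^2} \leq C$.
  The adjoint semigroup has the opposite drift and obeys the same bound, so $\norm{P_{1/2}}_{L^2 \to L^\infty} \leq C$.
  Composing these two bounds proves the lemma.
\end{proof}

\section{The Mean Hitting Time (Proof of Lemma~\ref{l:hit})}\label{s:hit}

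The strength of the flow is used only in the following estimate, which concerns a single cell.

\begin{lemma}[Change across one cell]\label{l:cell}
  Let $Q = [0,\pi]^2$ and $0 < \delta \leq 1$.
  Suppose that, for one of the two signs, $f \in C^2(Q)$ satisfies
  \begin{equation}\label{e:cellEq}
    \Delta f \pm \frac{2}{\delta^2} \nabla^\perp h \cdot \nabla f = -1
    \qquad\text{in } Q \cap \{h < 1/4\}\,.
  \end{equation}
  Then
  \begin{equation}\label{e:cell}
    \abs[\Big]{ \int_0^\pi \big( f(\pi,x_2) - f(0,x_2) \big) \sin x_2 \, dx_2 }
      \leq C\sqrt{\delta} \, \norm{\nabla f}_{L^2(Q)}\,.
  \end{equation}
\end{lemma}

Before proving this, we sum it along a row of cells to obtain Lemma~\ref{l:hit}.

\begin{proof}[Proof of Lemma~\ref{l:hit}]
  Write $\tau = \tau_{i,k}$.
  After exchanging the coordinates if $i = 2$, and translating $x_1$ by $\pi k$, we may take the line to be $\{x_1 = 0\}$.
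  Exchanging coordinates, or translating by an element of $\pi\Z^2$, changes the operator $\nabla^\perp h \cdot \nabla$ at most by a sign.
  Since $\xi = 1$ where $\abs{h} \leq 1/4$, Lemma~\ref{l:cell} applies to $\tau$ on each of the cells
  \begin{equation*}
    Q_j = [(j-1)\pi, j\pi] \times [0,\pi]\,,
    \qquad j = 1, \dots, 2N\,.
  \end{equation*}
  Let $S$ be the row formed by these cells.

  Multiplying~\eqref{e:tau} by $\tau$ and using incompressibility gives $\int_\Omega \abs{\nabla\tau}^2 = \int_\Omega \tau$.
  As $\tau$ is even and $2\pi$-periodic in $x_2$, all rows contribute equally to each side.
  Therefore
  \begin{equation}\label{e:energy}
    E \coloneqq \int_S \abs{\nabla\tau}^2 = \int_S \tau = 2\pi^2 N \avg{\tau}\,.
  \end{equation}
  Let $a_j = \norm{\nabla\tau}_{L^2(Q_j)}$, so that $\sum_j a_j \leq \sqrt{2NE}$ by the Cauchy--Schwarz inequality.
  Define
  \begin{equation*}
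    m(x_1) = \frac12 \int_0^\pi \tau(x_1,x_2) \sin x_2 \, dx_2\,.
  \end{equation*}
  Then $m(0) = 0$, and $\abs{m(j\pi) - m((j-1)\pi)} \leq C\sqrt{\delta}\, a_j$ by Lemma~\ref{l:cell}.
  Consequently
  \begin{equation}\label{e:edges}
    m(j\pi) \leq C\sqrt{\delta N E}
    \qquad\text{for } j = 1, \dots, 2N\,.
  \end{equation}

  It remains to pass from the edges to the interiors of the cells.
  Since $\frac12 \sin x_2$ is a probability density on $[0,\pi]$, for $x \in Q_j$ we have
  \begin{equation*}
    \tau(x) \leq m(x_1) + \int_0^\pi \abs{\partial_2\tau(x_1,s)} \, ds
    \qquad\text{and}\qquad
    m(x_1) \leq m(j\pi) + \int_{Q_j} \abs{\partial_1\tau}\,.
  \end{equation*}
  Integrating over $Q_j$ gives $\int_{Q_j} \tau \leq \pi^2 m(j\pi) + Ca_j$.
  We sum over $j$ and use~\eqref{e:energy} and~\eqref{e:edges} to find
  \begin{equation*}
    E \leq C\big( N\sqrt{\delta} + 1 \big) \sqrt{NE}\,.
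  \end{equation*}
  Hence $E \leq CN(1 + \delta N^2)$, which by~\eqref{e:energy} is the desired bound.
\end{proof}

Finally we prove the one cell estimate.

\begin{proof}[Proof of Lemma~\ref{l:cell}]
  Choose a smooth $\eta \colon \R \to [0,1]$ with $\eta = 0$ on $(-\infty,\delta/8]$ and $\eta = 1$ on $[\delta/4,\infty)$, such that $\abs{\eta'} \leq C/\delta$ and $\abs{\eta''} \leq C/\delta^2$.
  Our test function is
  \begin{equation*}
    \zeta = \eta'(h) \cos x_2\,.
  \end{equation*}
  It vanishes near $\partial Q$ and on $\{h \geq 1/4\}$.
  It is also odd under $x_2 \mapsto \pi - x_2$, so $\int_Q \zeta = 0$.
  Multiplying~\eqref{e:cellEq} by $\zeta$ and integrating by parts therefore gives
  \begin{equation}\label{e:ibp1}
    \int_Q \zeta \, \nabla^\perp h \cdot \nabla f
      = \pm\frac{\delta^2}{2} \int_Q \nabla\zeta \cdot \nabla f\,.
  \end{equation}
  Next, the vector field $\nabla^\perp(\eta(h)\cos x_2) = \eta(h) \sin x_2 \, e_1 + \zeta\,\nabla^\perp h$ is divergence free and vanishes near $\partial Q$.
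  It is thus orthogonal to $\nabla f$, that is,
  \begin{equation}\label{e:ibp2}
    \int_Q \eta(h) \sin x_2 \, \partial_1 f
      = -\int_Q \zeta \, \nabla^\perp h \cdot \nabla f\,.
  \end{equation}
  By~\eqref{e:ibp1} and~\eqref{e:ibp2}, the integral in~\eqref{e:cell} equals
  \begin{equation*}
    \int_Q \sin x_2 \, \partial_1 f = \int_Q V \cdot \nabla f\,,
    \qquad\text{where}\quad
    V = (1 - \eta(h)) \sin x_2 \, e_1 \mp \frac{\delta^2}{2} \nabla\zeta\,.
  \end{equation*}
  So it suffices to show that $\int_Q \abs{V}^2 \leq C\delta$.

  The field $V$ vanishes outside the boundary layer $B = Q \cap \{h \leq \delta\}$.
  Since
  \begin{equation*}
    \nabla\zeta = \eta''(h) \cos x_2 \, \nabla h - \eta'(h) \sin x_2 \, e_2
    \qquad\text{and}\qquad
    \abs{\nabla h} \leq \sin x_1 + \sin x_2\,,
  \end{equation*}
  we have $\abs{V} \leq C(\sin x_1 + \sin x_2)$ on $Q$.
  For fixed $x_2 \in (0,\pi)$, the slice $\{x_1 \in [0,\pi] \mid \sin x_1 \leq \delta/\sin x_2\}$ of $B$ has length at most $\pi\delta/\sin x_2$.
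  As $B$ is symmetric in $x_1$ and $x_2$, we conclude that
  \begin{equation*}
    \int_Q \abs{V}^2
      \leq C\int_B \sin^2 x_2
      \leq C\delta \int_0^\pi \sin x_2 \, dx_2
      \leq C\delta\,.
    \qedhere
  \end{equation*}
\end{proof}

\end{document}
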